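\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\f}{\widehat{\eta}}
\newcommand{\LL}{\mathcal{L}}

\title[The Fiorilli--Miller term in the 1-level density]{A short proof of the Fiorilli--Miller formula for the 1-level density of Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11M26, 11M50, 11N13}
\keywords{Dirichlet $L$-functions, low-lying zeros, divisor switching, ratios conjecture}

\begin{document}

\begin{abstract}
We consider the $1$-level density of Dirichlet $L$-functions, averaged over the moduli $Q/2<q\leq Q$. Under GRH, Fiorilli and Miller found in it a term of order $Q^{-1/2}/\log Q$ which the Ratios Conjecture does not predict, for test functions with Fourier support in $(-3/2,3/2)$. We give a short proof of their theorem from textbook results. One change of the order of summation expresses the new term as an integral against a fixed elementary function, and Taylor's formula finishes the argument. The proof gives a slightly smaller error term, and corrects the values of the two constants in the original statement.
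\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The purpose of this note is to give a short proof of the main theorem of Fiorilli and Miller \cite{FM} on the low-lying zeros of Dirichlet $L$-functions. We state the theorem here, and compare the two proofs in \S\ref{sec:background}.

Fix a real even function $\eta\in L^1(\mathbb R)$ whose Fourier transform $\f(u)=\int_{\mathbb R}\eta(x)e^{-2\pi ixu}dx$ is compactly supported and of class $C^2$. Write the non-trivial zeros of $L(s,\chi)$ as $\frac12+i\gamma_\chi$, and put
\begin{equation}\label{eq:def}
D_{1;q}(\eta)\ :=\ \frac1{\phi(q)}\sum_{\chi\bmod q}\sum_{\gamma_\chi}\eta\left(\gamma_\chi\frac{\log Q}{2\pi}\right),\qquad
D_{1;Q/2,Q}(\eta)\ :=\ \frac2Q\sum_{Q/2<q\leq Q}D_{1;q}(\eta).
\end{equation}
All $\phi(q)$ characters are included. The Ratios Conjecture of Conrey, Farmer and Zirnbauer \cite{CFZ} predicts (see \cite{GJMMNPP} and \cite[Conjecture 1.1]{FM}) that $D_{1;Q/2,Q}(\eta)$ is within $O_\epsilon(Q^{-1/2+\epsilon})$ of
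\begin{equation}\label{eq:ratios}
\mathcal R_Q(\eta)\ :=\ \f(0)\left(1-\frac{\log(4\pi e^\gamma)+1}{\log Q}-\frac{\sum_p\frac{\log p}{p(p-1)}}{\log Q}\right)+\int_0^\infty\frac{\f(0)-\f(t)}{Q^{t/2}-Q^{-t/2}}\,dt.
\end{equation}
The theorem of Fiorilli and Miller evaluates the difference, and shows that the exponent $-\frac12$ cannot be lowered.

\begin{theorem}\label{thm:main}
Assume GRH, and let $\f$ be supported in $(-\frac32,\frac32)$. Then
\begin{equation}\label{eq:defS}
D_{1;Q/2,Q}(\eta)\ =\ \mathcal R_Q(\eta)+\frac{Q^{-1/2}}{\log Q}\,S_\eta(Q),
\end{equation}
where
\begin{equation}\label{eq:main}
S_\eta(Q)\ =\ C_1\,\f(1)+C_2\,\frac{\f'(1)}{\log Q}+O\left(\frac1{(\log Q)^2}\right)
\end{equation}
and
\begin{align*}
C_1\ &:=\ -4(2-\sqrt2)\,\zeta\left(\frac12\right)\prod_p\left(1+\frac1{(p-1)p^{1/2}}\right),\\
C_2\ &:=\ C_1\left((1+\sqrt2)\log2-2-\frac{\zeta'}{\zeta}\left(\frac12\right)+\sum_p\frac{\log p}{(p-1)p^{1/2}+1}\right).
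\end{align*}
\end{theorem}

This is \cite[Theorem 1.2]{FM}, under the same hypotheses, with two differences in the conclusion.

\begin{itemize}
\item The error term in \eqref{eq:main} is smaller by a factor $(\log\log Q)^2$.

\item The constants are corrected. The statement in \cite{FM} lacks the factor $-4$ in $C_1$, and has $(\sqrt2+4)/3$ in place of $(1+\sqrt2)\log2-2$. Those values come from three slips of calculation, which we locate in Remark \ref{rem:constants}. Once they are repaired, the computation in \cite{FM} also gives the constants above.
\end{itemize}

The plan of the proof is as follows. The explicit formula leads to a weighted sum over the prime powers $n=1+qr$. For the primes near $t$, the condition $Q/2<q\leq Q$ confines the complementary divisor $r$ to the dyadic interval from $t/Q$ to $2t/Q$. These moduli $r$ are small enough for GRH to apply, so the primes near $t$ are counted with density $\sum_{t/Q<r\leq 2t/Q}1/\phi(r)$. The pole of $\zeta(s)$ subtracts $\sum_{Q/2<q\leq Q}1/\phi(q)$, which is the same kind of dyadic sum and is very close to its limit. What is left is the deviation of the first sum from that limit. This deviation depends only on $t/Q$, and $C_1$ and $C_2$ are read off from its Mellin transform at $\frac12$.

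In \S\ref{sec:results} we discuss earlier work and state a closed formula for $S_\eta(Q)$. Section \ref{sec:explicit} contains the explicit formula and the one lemma that we need. The theorems are proved in \S\ref{sec:proofs}.

\section{Background and Results}\label{sec:results}

\subsection{Previous Results}\label{sec:background}

For prime moduli and Fourier support in $[-2,2]$, the main term of the $1$-level density was found by Hughes and Rudnick \cite{HR}. Goes et al.\ \cite{GJMMNPP} matched the lower-order terms with the Ratios Conjecture. Drappeau, Pratt and Radziwi{\l}{\l} \cite{DPR} obtained the main term for support somewhat beyond $(-2,2)$, for primitive characters averaged over the conductor. These results do not detect the term $S_\eta(Q)$, and the only earlier derivation of it that we know is the one in \cite{FM}.

That derivation first rewrites the prime sum as an integral over $u$ of the discrepancy $\psi(Q^u;q,1)-\psi(Q^u)/\phi(q)$. The integral is then cut at $1$, $1+\kappa$ and $\frac43$, where $\kappa\asymp\log\log Q/\log Q$, and each of the four ranges has its own argument. The first uses the prime number theorem. The second uses divisor switching and a lemma on sums of $1/\phi(r)$ with polynomial weights, proved by contour integration. The third uses a conditional form of Fiorilli's theorem \cite{Fi} on the first moment of primes in progressions (see also \cite{DF}). The fourth uses a bound in the style of Friedlander and Granville \cite{FG}. Several of the resulting main terms cancel at the end.

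Our simplification is to switch divisors in the weighted prime sum itself, for all $n$ at once, and to leave the resulting sum of $1/\phi(r)$ unevaluated. There are then no ranges, no auxiliary parameter and no contour shifts, and the theorems of \cite{Fi} and \cite{FG} are not needed.

Several ingredients are borrowed. Divisor switching in this form goes back to Hooley \cite{Ho}, and is central to \cite{FG}, \cite{Fi} and \cite{FM}. Propositions \ref{prop:fixed} and \ref{prop:avg} follow \cite[\S3]{FM}, except that we keep the polar term of $\zeta(s)$ and do not sum by parts. They rest on two character sums from Fiorilli and Martin \cite[Propositions 3.3 and 3.4]{FiMa}. We prove all of these below. The convolution identity in Lemma \ref{lem:Delta} is the classical way to sum $1/\phi(r)$, and is also used in \cite{Fi}. Finally, Fiorilli, Parks and S\"odergren \cite{FPS}, working with quadratic characters and Poisson summation, also find an integral formula first and expand $\f$ about $1$ afterwards.

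\subsection{A Closed Formula under GRH}

For $y>0$ define
\begin{equation}\label{eq:Delta}
\Delta(y)\ :=\ \sum_{y<r\leq2y}\frac1{\phi(r)}-A\log2,\qquad A\ :=\ \sum_{d\geq1}\frac{\mu^2(d)}{d\phi(d)}\ =\ \frac{\zeta(2)\zeta(3)}{\zeta(6)}.
\end{equation}
We deduce Theorem \ref{thm:main} from the following formula, whose error term saves a power of $Q$.

\begin{theorem}\label{thm:closed}
Assume GRH, and let $\f$ be supported in $[-\sigma,\sigma]$ with $1\leq\sigma<\frac32$. The quantity $S_\eta(Q)$ defined by \eqref{eq:defS} satisfies
\begin{equation}\label{eq:closed}
S_\eta(Q)\ =\ -4\int_0^\infty\f\left(1+\frac{\log y}{\log Q}\right)\frac{\Delta(y)}{y^{1/2}}\,dy+O\left(Q^{\sigma-\frac32}(\log Q)^2\right).
\end{equation}
\end{theorem}

\section{The Explicit Formula and a Totient Sum}\label{sec:explicit}

From now on $Q\geq4$, the function $f:=\f$ is supported in $[-\sigma,\sigma]$ with $1\leq\sigma<\frac32$, and implied constants may depend on $f$. We write
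\[
\LL\ :=\ \log Q,\qquad w(t)\ :=\ t^{-1/2}f\left(\frac{\log t}{\LL}\right)\quad(t>0),
\]
so that
\begin{equation}\label{eq:w}
w(t)\ll t^{-1/2},\qquad w'(t)\ll t^{-3/2},\qquad w(t)=0\quad\text{for }t\geq Q^\sigma.
\end{equation}

We quote three textbook results. The first is Weil's explicit formula \cite[Theorem 12.13]{MV}, applied with $F(x)=\frac{2\pi}{\LL}f(\frac{2\pi x}{\LL})$. Let $\chi\bmod q$ be induced by the primitive character $\chi^*\bmod q^*$, so that $L(s,\chi)$ and $L(s,\chi^*)$ have the same non-trivial zeros. Let $\chi(-1)=(-1)^a$ with $a\in\{0,1\}$. Then
\begin{align}
\sum_{\gamma_\chi}\eta\left(\frac{\gamma_\chi\LL}{2\pi}\right)\ =\ &\frac{f(0)}{\LL}\left(\log\frac{q^*}{\pi}+\frac{\Gamma'}{\Gamma}\left(\frac14+\frac a2\right)\right)+2\int_0^\infty\frac{Q^{-(a+1/2)t}}{1-Q^{-2t}}\big(f(0)-f(t)\big)\,dt\notag\\
&-\frac2{\LL}\sum_{n\geq1}\Lambda(n)w(n)\operatorname{Re}\chi^*(n)+\mathbf 1_{q^*=1}\,\frac2{\LL}\int_0^\infty w(t)\,dt.\label{eq:weil}
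\end{align}
The last term is the contribution $2\int_{\mathbb R}f(u)Q^{u/2}du$ of the pole of $\zeta(s)$, written in the variable $t=Q^u$.

The second is the prime number theorem for progressions under GRH \cite[Corollary 13.8]{MV}. Uniformly for $r\geq 1$ and $t\geq\max(2,r)$,
\begin{equation}\label{eq:pnt}
E(t;r)\ :=\ \sum_{\substack{n\leq t\\ n\equiv1\bmod r}}\Lambda(n)-\frac t{\phi(r)}\ \ll\ t^{1/2}(\log t)^2.
\end{equation}
This is our only use of GRH.

The third is the formula \cite[(2.1.5)]{Ti}, in which $\{y\}$ is the fractional part of $y$:
\begin{equation}\label{eq:zeta}
\zeta(z)\ =\ -z\int_0^\infty\{y\}\,y^{-z-1}\,dy\qquad(0<\operatorname{Re}z<1).
\end{equation}

\subsection{The Explicit Formula for one modulus}

\begin{proposition}\label{prop:fixed}
For $q\geq3$ we have
\begin{align*}
D_{1;q}(\eta)\ =\ &\frac{f(0)}{\LL}\Bigg(\log q-\log(8\pi e^\gamma)-\sum_{p\mid q}\frac{\log p}{p-1}\Bigg)\\
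&+\int_0^\infty\frac{f(0)-f(t)}{Q^{t/2}-Q^{-t/2}}\,dt-\frac2{\LL}\big(P(q)+R(q)\big),
\end{align*}
where
\[
P(q):=\sum_{n\equiv1\bmod q}\Lambda(n)w(n)-\frac1{\phi(q)}\int_0^\infty w(t)\,dt,\qquad
R(q):=\sum_{\substack{p^\nu\parallel q,\ \nu,e\geq1\\ p^e\equiv1\bmod q/p^\nu}}\frac{w(p^e)\log p}{\phi(p^\nu)}.
\]
\end{proposition}

\begin{proof}
We average \eqref{eq:weil} over $\chi\bmod q$. Each parity occurs for half of the characters. The digamma values therefore average to $\frac12\big(\frac{\Gamma'}{\Gamma}(\frac14)+\frac{\Gamma'}{\Gamma}(\frac34)\big)=-\log(8e^\gamma)$, and the kernels $2Q^{-(a+1/2)t}/(1-Q^{-2t})$ average to $1/(Q^{t/2}-Q^{-t/2})$. The polar term occurs once.

For $m\mid q$, the characters $\chi\bmod q$ with $q^*\mid m$ are exactly those induced by the $\phi(m)$ characters modulo $m$. Since $\log(q/q^*)=\sum_{d\mid q/q^*}\Lambda(d)$, this gives
\[
\frac1{\phi(q)}\sum_{\chi\bmod q}\log\frac q{q^*}\ =\ \sum_{d\mid q}\Lambda(d)\frac{\phi(q/d)}{\phi(q)}\ =\ \sum_{p^\nu\parallel q}\frac{\log p}{\phi(p^\nu)}\sum_{j=0}^{\nu-1}\phi(p^j)\ =\ \sum_{p\mid q}\frac{\log p}{p-1}.
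\]
Now fix any prime $p$, and write $q=p^\nu m$ with $\nu\geq0$ and $p\nmid m$. For $e\geq1$ we have $\chi^*(p^e)=0$ unless $q^*\mid m$. By orthogonality modulo $m$,
\[
\frac1{\phi(q)}\sum_{\chi\bmod q}\chi^*(p^e)\ =\ \frac1{\phi(q)}\sum_{\chi\bmod m}\chi(p^e)\ =\ \frac{\mathbf 1_{p^e\equiv1\bmod m}}{\phi(p^\nu)}.
\]
The primes with $\nu=0$ give the sum in $P(q)$, and the others give $R(q)$.
\end{proof}

\subsection{The Average over $q\in(Q/2,Q]$}

\begin{proposition}\label{prop:avg}
We have
\[
D_{1;Q/2,Q}(\eta)\ =\ \mathcal R_Q(\eta)-\frac4{Q\LL}\sum_{Q/2<q\leq Q}P(q)+O\left(\frac{\LL}Q\right).
\]
\end{proposition}

\begin{proof}
Apply $\frac2Q\sum_{Q/2<q\leq Q}$ to Proposition \ref{prop:fixed}. This sends $1$ to $1+O(1/Q)$, sends $\log q$ to $\LL+\log2-1+O(\LL/Q)$, and sends $\sum_{p\mid q}\frac{\log p}{p-1}$ to
\[
\sum_{p\leq Q}\frac{\log p}{p-1}\left(\frac1p+O\left(\frac1Q\right)\right)\ =\ \sum_p\frac{\log p}{p(p-1)}+O\left(\frac{\LL^2}Q\right).
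\]
The integral in \eqref{eq:ratios} is $O(1)$, because $f(0)-f(t)\ll t$. Hence the terms other than $P$ and $R$ contribute $\mathcal R_Q(\eta)+O(\LL/Q)$.

A given triple $(p,\nu,e)$ occurs in $R(q)$ only if $q/p^\nu$ divides $p^e-1$, and so for at most $\tau(p^e-1)\ll p^{e/4}$ values of $q$. Therefore
\[
\sum_{q\geq3}|R(q)|\ \ll\ \sum_p\sum_{\nu,e\geq1}\frac{\log p}{p^{\nu+e/4}}\ \ll\ \sum_p\frac{\log p}{p^{5/4}}\ \ll\ 1.\qedhere
\]
\end{proof}

\subsection{The Mellin Transform of $\Delta$}

\begin{lemma}\label{lem:Delta}
For each fixed $\theta\in[0,1)$ we have $\Delta(y)\ll_\theta y^{-\theta}$ for all $y>0$. For $0<\operatorname{Re}s<1$,
\begin{equation}\label{eq:mellin}
M(s)\ :=\ \int_0^\infty\Delta(y)\,y^{s-1}\,dy\ =\ \frac{1-2^{-s}}s\,\zeta(1-s)\prod_p\left(1+\frac1{(p-1)p^{1-s}}\right).
\end{equation}
\end{lemma}

\begin{proof}
Put $b(d):=\mu^2(d)/(d\phi(d))$. For $\operatorname{Re}s<1$ the series $\sum_db(d)d^s$ converges absolutely, and equals the product in \eqref{eq:mellin}. The identity $r/\phi(r)=\sum_{d\mid r}\mu^2(d)/\phi(d)$ says that $1/\phi(r)=\sum_{dm=r}b(d)/m$. As $A=\sum_db(d)$, we get
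\begin{equation}\label{eq:conv}
\Delta(y)\ =\ \sum_{d\geq1}b(d)\,\delta(y/d),\qquad\text{where}\quad\delta(y)\ :=\ \sum_{y<m\leq2y}\frac1m-\log2.
\end{equation}
With $k(y):=\{y\}/y$, integration by parts gives
\begin{equation}\label{eq:delta}
\delta(y)\ =\ -\int_{(y,2y]}\frac{d\{v\}}v\ =\ k(y)-k(2y)-\int_1^2k(vy)\,\frac{dv}v.
\end{equation}
Since $0\leq k(y)\leq\min(1,1/y)$, we have $\delta(y)\ll\min(1,1/y)\leq y^{-\theta}$. Inserting this in \eqref{eq:conv} proves the bound for $\Delta$.

By \eqref{eq:zeta} with $z=1-s$, the Mellin transform of $k$ is $\zeta(1-s)/(s-1)$. Replacing $y$ by $vy$ multiplies a Mellin transform by $v^{-s}$, so \eqref{eq:delta} gives
\[
\int_0^\infty\delta(y)\,y^{s-1}\,dy\ =\ \frac{\zeta(1-s)}{s-1}\left(1-2^{-s}-\frac{1-2^{-s}}s\right)\ =\ \frac{1-2^{-s}}s\,\zeta(1-s).
\]
By \eqref{eq:conv}, $M(s)$ is this quantity times $\sum_db(d)d^s$. All the interchanges are justified by absolute convergence.
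\end{proof}

\section{Proofs under GRH (Theorems \ref{thm:main} and \ref{thm:closed})}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
We evaluate the sum of $P(q)$ in Proposition \ref{prop:avg}. As $\Lambda(1)=0$, we may write $n=1+qr$ with $r\geq1$. By \eqref{eq:w}, only $r\leq2Q^{\sigma-1}$ contribute. Thus
\begin{equation}\label{eq:switch}
\sum_{Q/2<q\leq Q}\ \sum_{n\equiv1\bmod q}\Lambda(n)w(n)\ =\ \sum_{r\leq2Q^{\sigma-1}}\ \sum_{\substack{rQ/2<n-1\leq rQ\\ n\equiv1\bmod r}}\Lambda(n)w(n).
\end{equation}
Changing the inner range to $rQ/2<n\leq rQ$ affects at most two terms, each of size $O(1)$. By \eqref{eq:w} and \eqref{eq:pnt}, on this range we have $w(t)E(t;r)\ll\LL^2$ and $w'(t)E(t;r)\ll\LL^2/t$. Integrating by parts, we find that the inner sum equals
\[
\frac1{\phi(r)}\int_{rQ/2}^{rQ}w(t)\,dt+\int_{(rQ/2,\,rQ]}w(t)\,dE(t;r)+O(1)\ =\ \frac1{\phi(r)}\int_{rQ/2}^{rQ}w(t)\,dt+O(\LL^2).
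\]
The last integral vanishes for $r>2Q^{\sigma-1}$, so the main terms may be summed over all $r\geq1$. The condition $rQ/2\leq t<rQ$ is equivalent to $t/Q<r\leq2t/Q$. By \eqref{eq:Delta}, the sum \eqref{eq:switch} is therefore
\begin{equation}\label{eq:primes}
\int_0^\infty w(t)\big(A\log2+\Delta(t/Q)\big)\,dt+O(Q^{\sigma-1}\LL^2).
\end{equation}
Again by \eqref{eq:Delta}, the polar terms add up to
\begin{equation}\label{eq:pole}
\sum_{Q/2<q\leq Q}\frac1{\phi(q)}\int_0^\infty w(t)\,dt\ =\ \int_0^\infty w(t)\big(A\log2+\Delta(Q/2)\big)\,dt.
\end{equation}
Here $\Delta(Q/2)\ll Q^{-1/2}$ by Lemma \ref{lem:Delta}, and $\int_0^\infty|w(t)|\,dt\ll Q^{\sigma/2}$. So $\Delta(Q/2)$ contributes $\ll Q^{(\sigma-1)/2}\leq Q^{\sigma-1}$. Subtracting \eqref{eq:pole} from \eqref{eq:primes} and substituting $t=Qy$, we obtain
\[
\sum_{Q/2<q\leq Q}P(q)\ =\ Q^{1/2}\int_0^\infty f\left(1+\frac{\log y}{\LL}\right)\frac{\Delta(y)}{y^{1/2}}\,dy+O(Q^{\sigma-1}\LL^2).
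\]
With Proposition \ref{prop:avg}, this gives \eqref{eq:closed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The support of $f$ is compact, so Theorem \ref{thm:closed} applies with some $\sigma<\frac32$, and its error term is $O(\LL^{-2})$. Since $f''$ is bounded, we have for all $y>0$
\[
f\left(1+\frac{\log y}{\LL}\right)\ =\ f(1)+f'(1)\frac{\log y}{\LL}+O\left(\frac{(\log y)^2}{\LL^2}\right).
\]
Lemma \ref{lem:Delta} gives $\Delta(y)\ll\min(1,y^{-3/4})$, so $\Delta(y)y^{-1/2}(\log y)^j$ is absolutely integrable on $(0,\infty)$ for every integer $j\geq0$. Its integral is $M^{(j)}(\frac12)$. Hence
\[
S_\eta(Q)\ =\ -4M(\tfrac12)f(1)-4M'(\tfrac12)\frac{f'(1)}{\LL}+O(\LL^{-2}).
\]
By \eqref{eq:mellin} we have $-4M(\frac12)=C_1$, and
\[
\frac{M'}M(s)\ =\ \frac{\log2}{2^s-1}-\frac1s-\frac{\zeta'}{\zeta}(1-s)+\sum_p\frac{\log p}{(p-1)p^{1-s}+1}.
\]
Taking $s=\frac12$ gives $-4M'(\frac12)=C_2$.
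\end{proof}

\begin{remark}
If $\f$ is of class $C^{K+1}$ with $K\geq1$, a longer Taylor expansion in the last proof gives
\[
S_\eta(Q)\ =\ -4\sum_{j=0}^K\frac{M^{(j)}(\frac12)\,\f^{(j)}(1)}{j!\,(\log Q)^j}+O_K\left(\frac1{(\log Q)^{K+1}}\right).
\]
This is the expansion of \cite[Remark 2.5]{FM}, with every coefficient made explicit.
\end{remark}

\begin{remark}\label{rem:constants}
We reconcile our constants with the arXiv version of \cite{FM}. That paper uses the quantities
\[
F_1=-4\zeta(\tfrac12)\prod_p\left(1+\frac1{(p-1)p^{1/2}}\right),\qquad
F_2=F_1\left(\frac{\zeta'}{\zeta}(\tfrac12)-\sum_p\frac{\log p}{(p-1)p^{1/2}+1}\right).
\]
With $c:=(1+\sqrt2)\log2-2$, our constants are $C_1=(2-\sqrt2)F_1$ and $C_2=(2-\sqrt2)(cF_1-F_2)$.
\begin{enumerate}
\item In the proof of \cite[Proposition 3.2]{FM}, the partial summation for the prime sum $T_4(q)$ has the wrong sign. If $G(t)=\psi(t;q,1)-\psi(t)/\phi(q)$, then $-\int w\,dG=\int w'G\,dt$, and $w'(t)=-t^{-3/2}(\frac12f-f'/\LL)(\log t/\LL)$. The leading minus sign is omitted there.

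\item Near the end of \cite[\S5]{FM}, the display which combines the two sums over $r$ has the following coefficient of $Q^{-1/2}f'(1)/\LL^2$:
\[
(4-2\sqrt2-\sqrt2\log2)F_1+(2-\sqrt2)F_2\ =\ (2-\sqrt2)(F_2-cF_1)\ =\ -C_2.
\]
In the next display $c$ is replaced by $(\sqrt2+4)/3$.

\item In both of these displays the coefficient of $Q^{-1/2}f(1)/\LL$ is $-(2-\sqrt2)F_1=-C_1$. The factor $4$ contained in $-F_1$ is missing from the statement of \cite[Theorem 1.2]{FM}.
\end{enumerate}
After the sign in (1) is restored, the first of the two displays gives exactly our $C_1$ and $C_2$. Since $C_1\neq0$, the conclusion of Fiorilli and Miller that the exponent in the Ratios Conjecture is best possible is unaffected.
\end{remark}

\begin{thebibliography}{GJMMNPP}

\bibitem[CFZ]{CFZ}
J. B. Conrey, D. W. Farmer and M. R. Zirnbauer, \emph{Autocorrelation of ratios of $L$-functions}, Commun. Number Theory Phys. \textbf{2} (2008), 593--636.

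\bibitem[DF]{DF}
S. Drappeau and D. Fiorilli, \emph{The first moment of primes in arithmetic progressions: beyond the Siegel--Walfisz range}, arXiv:2003.02201.

\bibitem[DPR]{DPR}
S. Drappeau, K. Pratt and M. Radziwi{\l}{\l}, \emph{One-level density estimates for Dirichlet $L$-functions with extended support}, Algebra Number Theory \textbf{17} (2023), 805--830.

\bibitem[Fi]{Fi}
D. Fiorilli, \emph{Residue classes containing an unexpected number of primes}, Duke Math. J. \textbf{161} (2012), 2923--2943.

\bibitem[FiMa]{FiMa}
D. Fiorilli and G. Martin, \emph{Inequities in the Shanks--R\'enyi prime number race: an asymptotic formula for the densities}, J. Reine Angew. Math. \textbf{676} (2013), 121--212.

\bibitem[FM]{FM}
D. Fiorilli and S. J. Miller, \emph{Surpassing the ratios conjecture in the 1-level density of Dirichlet $L$-functions}, Algebra Number Theory \textbf{9} (2015), 13--52. Statements and formulas are quoted from arXiv:1111.3896.

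\bibitem[FPS]{FPS}
D. Fiorilli, J. Parks and A. S\"odergren, \emph{Low-lying zeros of quadratic Dirichlet $L$-functions: lower order terms for extended support}, Compos. Math. \textbf{153} (2017), 1196--1216.

\bibitem[FG]{FG}
J. B. Friedlander and A. Granville, \emph{Relevance of the residue class to the abundance of primes}, Proceedings of the Amalfi Conference on Analytic Number Theory (Maiori, 1989), Univ. Salerno, 1992, 95--103.

\bibitem[GJMMNPP]{GJMMNPP}
J. Goes, S. Jackson, S. J. Miller, D. Montague, K. Ninsuwan, R. Peckner and T. Pham, \emph{A unitary test of the Ratios Conjecture}, J. Number Theory \textbf{130} (2010), 2238--2258.

\bibitem[Ho]{Ho}
C. Hooley, \emph{On the Barban--Davenport--Halberstam theorem. I}, J. Reine Angew. Math. \textbf{274/275} (1975), 206--223.

\bibitem[HR]{HR}
C. P. Hughes and Z. Rudnick, \emph{Linear statistics of low-lying zeros of $L$-functions}, Q. J. Math. \textbf{54} (2003), 309--333.

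\bibitem[MV]{MV}
H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge Studies in Advanced Mathematics \textbf{97}, Cambridge University Press, 2007.

\bibitem[Ti]{Ti}
E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\end{thebibliography}

\end{document}
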